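# Total variation universality for random maps with prescribed faces: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodini, Courtiel, Dovgal and Hwang found limit laws for several parameters of a uniform map with $n$ edges. Budzinski, Curien and Petri extended some of them to maps with prescribed face degrees. They conjectured that the whole underlying graph is universal in total variation, provided there are $L=o(\sqrt n)$ faces of degree one and $B=o(n)$ faces of degree two. We prove that universality holds if and only if $L^2+B=o(n/\log n)$. So the conjecture is true whenever all faces have degree at least three, but false as stated. We compute the limiting distance throughout the conjectured range, and we prove the conjecture in that whole range for the underlying simple graph.

## 1. Introduction

Graphs are multigraphs up to isomorphism. We write $d$ for total variation distance, $\Phi$ for the standard normal distribution function, and "whp" for "with probability tending to one". Let $\mathbb G_n$ be the graph of a uniform rooted map with $n$ edges and arbitrary genus.

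A *configuration* $\mathcal P$ is a collection of $\#\mathcal P$ oriented polygons of total perimeter $2n$. Let $L$ and $B$ be its numbers of monogons and bigons. Glue the sides by a uniform perfect matching, respecting orientation, and let $G_{\mathcal P}$ be the resulting graph. Conditioned on being connected, this is the graph of a uniform rooted map with face degrees $\mathcal P$.

By Euler's formula, the number of vertices of $G_{\mathcal P}$ has the parity $\epsilon$ of $n+\#\mathcal P$. A superscript $\epsilon$ means conditioning on this parity. A sequence of configurations is *good* if $L=o(\sqrt n)$ and $B=o(n)$.

### Previous results

* Bodini, Courtiel, Dovgal and Hwang [2] obtained separate limit laws for six parameters of the uniform map. Five depend only on the rooted graph: the numbers of vertices, leaves, loops and root edges, and the root degree.
* Chmutov and Pittel [4], extending Gamburd [6], proved that if $L=B=0$, the *degree sequences* of $G_{\mathcal P}$ and $\mathbb G_n^\epsilon$ are at distance $O(1/n)$. Teyssier and Thévenin [9] sharpened the underlying character bounds and used them to weaken the hypotheses.
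* Budzinski, Curien and Petri [3] proved, for good sequences, universality of the number of vertices and of the first-order numbers of edges between the largest vertices. This extends the laws of [2] for loops, root edges and root degree. It also identifies the loop law as $\sum p_i^2$, where $p$ has the Poisson–Dirichlet law $\mathrm{PD}(1)$.

The conjecture of [3, §1.1] is that $d(G_{\mathcal P},\mathbb G_n^\epsilon)\to0$ for every good sequence. To our knowledge it was open even for triangulations.

### New results

**Theorem 1.** Put
$$s_n=\Big(\frac{L^2\log n}{2n}+\frac{B^2\log^2n}{2n^2}\Big)^{1/2}.$$

(a) For every good sequence, $d(G_{\mathcal P},\mathbb G_n^\epsilon)=2\Phi(s_n/2)-1+o(1)$.

(b) For an arbitrary sequence, $d(G_{\mathcal P},\mathbb G_n^\epsilon)\to0$ if and only if $L^2+B=o(n/\log n)$.

(c) Uniformly over configurations with $L=B=0$, we have $d(G_{\mathcal P},\mathbb G_n^\epsilon)\le n^{-1/2+o(1)}$.

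Below the threshold, all graph parameters are therefore jointly universal, without any rescaling. On the other hand, a good sequence with $B\sim n/\sqrt{\log n}$ has distance tending to $1$.

The correct universal model is the following graph $H(n,L,B)$. Sample $p=(p_1>p_2>\cdots)$ from $\mathrm{PD}(1)$, and then make these choices independently.

1. Draw $n-B-L$ *ordinary* edges, with all endpoints i.i.d. with law $p$.
2. Draw $L$ *planted* loops, at i.i.d. vertices with law $p$.
3. Replace these $n-B$ edges by *bundles* of parallel edges, whose sizes form a uniform composition of $n$ into $n-B$ positive parts.

Unused vertices are discarded.

**Theorem 2.** Uniformly over configurations with $L^2+B\le n/2$,
$$d\big(G_{\mathcal P},H(n,L,B)^\epsilon\big)\le (L^2+B)/n+n^{-1/2+o(1)}.$$

Let $\operatorname{simp}G$ be $G$ with loops erased and parallel edges merged.

**Theorem 3.** For every good sequence, $d(\operatorname{simp}G_{\mathcal P},\operatorname{simp}\mathbb G_n^\epsilon)\to0$.

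For example, $\mathbb G_n$ has diameter $2$ or $3$ whp [3], so the same holds for every good sequence. We also obtain the joint form of the five laws of [2].

**Corollary 4.** For a good sequence, root $G_{\mathcal P}$ at a uniform half-edge. Then
$$\Big(\frac{\text{vertices}-\log n}{\sqrt{\log n}},\ \text{leaves},\ \frac{\text{loops}}n,\ \frac{\text{root degree}}n,\ \frac{\text{root edges}}n\Big)\Rightarrow\Big(Z,\ N,\ \sum_ip_i^2,\ 2p_*,\ 2p_*-p_*^2\Big).$$
Here $Z$ is standard normal, $N$ is Poisson$(1)$, and $p_*$ is a size-biased pick from $p\sim\mathrm{PD}(1)$. The variables $Z$, $N$ and $(p,p_*)$ are independent.

The sixth parameter of [2], the number of root isthmic parts, depends on the embedding and is not treated here.

### Tools

Besides textbook facts about symmetric groups and classical limit theorems, we use the following.

**(T1)** (Larsen–Shalev [7]; see [4, §2].) Let $\chi_\lambda$ be an irreducible character of $S_M$, of degree $f_\lambda$. If $g$ has no cycle of length $1$ or $2$, then $|\chi_\lambda(g)|\le f_\lambda^{1/3+o(1)}$, uniformly as $M\to\infty$.

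**(T2)** (Diaconis–Freedman [5].) The laws of $j$ draws with and without replacement from a two-colour urn of $m$ balls are at distance $O(j/m)$. Also $d(\mathrm{Bin}(m,\eta),\mathrm{Poisson}(m\eta))\le\eta$ (Barbour–Hall [1]).

**(T3)** (Kingman's paintbox; see [8].) Colour $[M]$ by i.i.d. samples from $p\sim\mathrm{PD}(1)$. The colour classes have the law of the partition of $[M]$ into the cycles of a uniform permutation.

A uniform permutation and a uniform perfect matching of $[2n]$ act transitively with probability $1-O(1/n)$, and in that case they encode a uniform map [3, §2.1]. So (T3) gives
$$d\big(\mathbb G_n^\epsilon,H(n,0,0)^\epsilon\big)=O(1/n).\tag{1}$$
It also shows that each parity has probability exactly $1/2$ in $H(n,L,B)$.

## 2. The cycles of a product, jointly with one factor

Let $\Pi(\sigma)$ be the set partition into cycles of $\sigma\in S_M$. In this section $M$ is large, and $\alpha$ is a uniform involution of $[M]$ with exactly $L\le\sqrt M$ fixed points.

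**Proposition 5.** Let $\varphi$ be uniform in a conjugacy class $\mathcal K$ with no cycles of length $1$ or $2$. Let $\sigma_0$ be uniform among permutations with the sign of $\varphi\alpha$. Take both independent of $\alpha$. Then, uniformly in $\mathcal K$ and $L$,
$$d\big((\Pi(\varphi\alpha),\alpha),\ (\Pi(\sigma_0),\alpha)\big)\le M^{-1/2+o(1)}.$$

As in [4, 6], we expand in characters. The difference is that $\alpha$ is now observed, so we need new estimates.

Fix a set partition $\pi$ with $k$ blocks. Let $\sigma_\pi$ be uniform subject to $\Pi(\sigma_\pi)=\pi$, and put
$$F_\lambda(\alpha)=\mathbb E_{\sigma_\pi}\,\chi_\lambda(\sigma_\pi\alpha).$$
Below, $C$ denotes absolute constants.

### 2.1 A bound for large dimensions

**Lemma 6.** $\ \sum_\lambda f_\lambda^{2/5}\,\mathbb E|F_\lambda(\alpha)|\le M^{Ck^2}$.

*Proof. Step 1: reduction to Young subgroups.* For a permutation $g$ of a block $D$,
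$$\sum_{J\subseteq D:\ gJ=J}(-t)^{|J|}\operatorname{sgn}(g|_J)=\prod_{\text{cycles }c}(1-t^{|c|}).$$
The derivative at $t=1$ is $-|D|$ if $g$ is a single cycle, and $0$ otherwise. So, in the group algebra, the average of the cyclic permutations of $D$ equals
$$\sum_{J\subseteq D}(-1)^{|J|-1}|J|\binom{|D|}{|J|}^{-1}e_J,$$
where $e_J$ is the average of $\operatorname{sgn}(g|_J)\,g$ over $\mathrm{Sym}(J)\times \mathrm{Sym}(D\setminus J)$. The absolute values of the coefficients sum to at most $|D|^2$.

Multiplying over blocks writes $\mathbb E\sigma_\pi$ as a combination, of total absolute weight at most $M^{2k}$, of idempotents
$$e=|Y|^{-1}\sum_{h\in Y}\psi(h)h.$$
Here $Y$ is a Young subgroup with $q\le2k$ blocks $D_i$, of sizes $b_i$, and $\psi:Y\to\{\pm1\}$ is a character. It suffices to prove the bound with $\chi_\lambda(e\alpha)$ in place of $F_\lambda(\alpha)$.

*Step 2: double cosets.* A double coset $\Omega=YgY$ is determined by the matrix $a_{ij}=|gD_i\cap D_j|$. So there are at most $(M+1)^{q^2}$ double cosets. The uniform measure of $\Omega$ is
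$$U(\Omega)=\frac{\prod_i b_i!^2}{M!\prod_{i,j}a_{ij}!}.$$
We claim that
$$\mathbb P(\alpha\in\Omega)\le M^{Cq}\,U(\Omega)^{2/5}.\tag2$$
We may assume that $(a_{ij})$ is symmetric, since otherwise the left side is zero.

Let $\iota(a,l)\sqrt{a!}$ be the number of involutions of $a$ points with $l$ fixed points. If $a=l+2h$ and $(a)_l$ is the falling factorial, then
$$\iota(a,l)=\frac{\sqrt{(a)_l}}{l!}\Big(4^{-h}\binom{2h}h\Big)^{1/2}.$$
The last factor lies in $[(a+1)^{-1/2},1]$. To specify an involution in $\Omega$, split each $D_i$ into pieces of sizes $a_{ij}$, match opposite pieces, and choose an involution on each diagonal piece. This gives
$$\frac{\mathbb P(\alpha\in\Omega)}{\sqrt{U(\Omega)}}=\frac{\sum_{l_1+\dots+l_q=L}\prod_i\iota(a_{ii},l_i)}{\iota(M,L)}\le\sqrt{M+1}\,\frac{(\sum_i\sqrt{a_{ii}})^L}{\sqrt{(M)_L}}\le C\sqrt M\,\exp(\Delta),$$
where $\Delta=(\sum_i\sqrt{a_{ii}}-\sqrt M)_+$. The last step uses $L\le\sqrt M$.

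Put $\mu_{ij}=b_ib_j/M$. Stirling's bounds and $\log x\le2(\sqrt x-1)$ give
$$U(\Omega)\le(3M)^{2q}\exp\Big(\sum_{i,j} a_{ij}\log\frac{\mu_{ij}}{a_{ij}}\Big)\le(3M)^{2q}\exp\Big(-\sum_{i,j}(\sqrt{a_{ij}}-\sqrt{\mu_{ij}})^2\Big).$$
Since $\sum_i\sqrt{\mu_{ii}}=\sqrt M$, Cauchy–Schwarz yields $U(\Omega)\le(3M)^{2q}\exp(-\Delta^2/q)$. As $\Delta\le\Delta^2/(10q)+5q/2$, we get $\exp(\Delta)\,U(\Omega)^{1/10}\le M^{Cq}$. This proves (2).

*Step 3: orthogonality.* In the representation $\lambda$, the element $e$ is an orthogonal projection, of rank $m_\lambda$ say. We have
$$\sum_\lambda m_\lambda^2=\dim e\,\mathbb R[S_M]\,e\le(M+1)^{q^2}.$$
The function $|\chi_\lambda(eg)|$ is constant on double cosets and at most $m_\lambda$. By Schur orthogonality, its mean square over $S_M$ is $m_\lambda/f_\lambda$. So on $\Omega$ it is at most
$$m_\lambda\min\{1,(f_\lambda U(\Omega))^{-1/2}\}\le m_\lambda(f_\lambda U(\Omega))^{-2/5}.$$
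Multiply by $f_\lambda^{2/5}\,\mathbb P(\alpha\in\Omega)$, apply (2), and sum over $\Omega$ and $\lambda$. ∎

### 2.2 A bound for small dimensions

**Lemma 7.** If $\lambda_1=M-r$ with $1\le r\le\sqrt M$, then $\mathbb E|F_\lambda(\alpha)|\le(2rk)^{Cr}M^{-r/2}$.

*Proof.* Write $\lesssim$ for an inequality up to a factor $(2rk)^{Cr}$. For a point $v$ in a block $D$ of $\pi$, let $w(v)=|D|^{-1/2}$. Then
$$M^{-1/2}\le w\le1,\qquad\sum_v w(v)^2=k,\qquad\sum_v w(v)\le\sqrt{kM}.\tag3$$
For a tuple $x$, let $w(x)=\prod_i w(x_i)$.

*Step 1: a kernel for $F_\lambda$.* An injective $r$-tuple defines a $\lambda$-tabloid: fill rows $2,3,\dots$ with its entries in order. Pulling back embeds the Specht module $S^\lambda$ into the functions on injective $r$-tuples. A polytabloid gives a unit vector $u$ in this copy, supported on tuples with entries in one set of size $r+\lambda_2\le2r$.

Let $K(x,y)$ be the kernel of the orthogonal projection onto this copy, extended by zero to non-injective tuples. It has three properties.

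* $\chi_\lambda(g)=\sum_xK(x,gx)$.
* The sum of $K(x,y)$ over any one coordinate $x_i$ is zero. Indeed, by Young's rule, $S^\lambda$ does not occur in the functions on injective $(r-1)$-tuples.
* If $j$ entries of $y$ do not occur in $x$, then $|K(x,y)|\le M^r(2r/M)^{r+j}\lesssim M^{-j}$. Indeed, Schur's lemma gives $K(x,y)=f_\lambda\,\mathbb E_h[u(hx)u(hy)]$ for uniform $h\in S_M$, and $f_\lambda\le M^r$.

Put $T(x,z)=\sum_yK(x,y)\,\mathbb P(\sigma_\pi z=y)$, so that
$$F_\lambda(\alpha)=\sum_xT(x,\alpha x).$$
The kernel $T$ vanishes unless $x$ and $z$ are injective, and it sums to zero in each $x_i$.

A uniform cyclic permutation of $D$ takes $m$ prescribed values with probability at most $1/(|D|-1)_{\min(m,|D|-1)}\le(6/|D|)^m$. Hence $\mathbb P(\sigma_\pi z=y)\le6^rw(z)w(y)$.

In the sum over $y$, fix which entries of $y$ equal which entries of $x$. By (3), each remaining entry contributes at most $M^{-1}\sum w\le\sqrt k\min w$. We charge this to an unused entry of $x$. Therefore
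$$|T(x,z)|\lesssim w(x)w(z).\tag4$$

*Step 2: separating the orbits of $\alpha$ contained in $x$.* Split the sum $\sum_xT(x,\alpha x)$ according to the set $J=\{i:\alpha x_i\in\{x_1,\dots,x_r\}\}$ and the tuples $x_J$ and $z_J=\alpha x_J$. The tuple $z_J$ is an involutive rearrangement of $x_J$. With $I=[r]\setminus J$,
$$F_\lambda(\alpha)=\sum_{J,x_J,z_J}\mathbf 1[\alpha x_J=z_J]\,G,\qquad G=\sum_{x_I,z_I}T(x,z)\,\mathbf 1[\alpha x_I=z_I].$$
In $G$, the $2|I|$ entries of $x_I,z_I$ are distinct and lie outside $x_J$.

Suppose orbits of $\alpha$ covering at most $4r$ points have been revealed. A further prescribed transposition then has conditional probability at most $2/M$, and a further prescribed fixed point at most $2/\sqrt M$. In particular,
$$\mathbb P(\alpha x_J=z_J)\lesssim M^{-|J|/2}.\tag5$$

*Step 3: a conditional second moment.* We claim that
$$\mathbb E[G^2\mid\alpha x_J=z_J]\lesssim M^{-|I|}\,w(x_J)^4.\tag6$$
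Expand the square using variables $x_I,z_I,x'_I,z'_I$, with $x'_J=x_J$ and $z'_J=z_J$. For a set partition $\omega$ of these $4|I|$ variables, let $\Sigma(\omega)$ be the sum of $T(x,z)T(x',z')$ over all assignments of distinct values outside $x_J$ to the classes of $\omega$.

The conditional probability attached to an assignment depends only on its pattern $\omega$. So the left side of (6) is $\sum_\omega q_\omega\Sigma(\omega)$, with at most $(4r)^{4r}$ terms.

If $q_\omega\ne0$, any two pairs $\{x_i,z_i\}$ and $\{x'_j,z'_j\}$ are equal or disjoint. Say that $a$ pairs occur once and $b$ pairs occur twice, so $a+2b=2|I|$. Then $q_\omega\le(2/M)^{a+b}$. Exactly $a$ of the variables $z_i,z'_i$ form singleton classes.

Suppose some $x_i$ forms a singleton class, and sum over it with the other variables fixed. The sum over all of $[M]$ is zero, and values in $x_J$ contribute zero. Hence
$$\Sigma(\omega)=-\sum_{\omega'}\Sigma(\omega'),$$
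where $\omega'$ ranges over the partitions obtained by merging $\{x_i\}$ into another class. The same holds for $x'_i$.

Iterating, we write $\Sigma(\omega)$ as a signed sum of at most $(4r)^{2r}$ terms in which no $x_i$ or $x_i'$ is a singleton. Each such term has at most $a$ singleton classes. By (3) and (4), a singleton class contributes at most $\sqrt{kM}$ and any other class at most $k$. Thus $|\Sigma(\omega)|\lesssim M^{a/2}w(x_J)^4$. Since $a/2+b=|I|$, this proves (6).

Finally, (5), (6) and Cauchy–Schwarz give
$$\mathbb E|F_\lambda(\alpha)|\lesssim M^{-r/2}\sum_{J,x_J,z_J}w(x_J)^2\lesssim M^{-r/2}.\qquad∎$$

### 2.3 Proof of Proposition 5

Take as reference law that of $(\Pi(\sigma),\alpha)$, with $\sigma$ uniform in $S_M$ and independent of $\alpha$. Character orthogonality gives
$$\frac{M!}{|\mathcal K|}\mathbf 1[\sigma\alpha\in\mathcal K]=\sum_\lambda\chi_\lambda(\mathcal K)\chi_\lambda(\sigma\alpha).$$
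So $(\Pi(\varphi\alpha),\alpha)$ has density $R=\sum_\lambda\chi_\lambda(\mathcal K)F_\lambda(\alpha)$ at $(\pi,\alpha)$. The trivial and sign terms add up to the density $R_0\in\{0,2\}$ of $(\Pi(\sigma_0),\alpha)$. The distance to be bounded is $\mathbb E(R_0-R)_+$.

Under the reference law $\mathbb E2^k=M+1$, so partitions with $k>\log^2M$ contribute $O(1/M)$. Fix $\pi$ with $k\le\log^2M$. We bound $\sum|\chi_\lambda(\mathcal K)|\,\mathbb E|F_\lambda|$ over the remaining $\lambda$.

Transposing $\lambda$ changes neither factor, because $\pi$ determines the sign of $\sigma_\pi$. So assume $\lambda_1\ge\lambda_1'$, which implies $\lambda_1\ge\sqrt M$. Put $r=M-\lambda_1$ and $r_0=\lceil\log^6M\rceil$.

* For $r\le2$, the three characters take the values $-1,0,1$ on $\mathcal K$. By Lemma 7 they contribute at most $M^{-1/2+o(1)}$.
* For each $3\le r\le r_0$, there are at most $2^r$ shapes, and each has $f_\lambda\le M^r$. By (T1) and Lemma 7, their total contribution is at most $\sum_{r\ge3}M^{-r(1/6-o(1))}=M^{-1/2+o(1)}$.
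* For $r>r_0$, the shape $\lambda$ contains a diagram with $2r_0$ cells in its first row and $r_0$ further cells. Counting standard tableaux whose first row begins $1,\dots,r_0$ gives $f_\lambda\ge\binom{2r_0}{r_0}\ge2^{r_0}$. By (T1) and Lemma 6, these shapes contribute at most $2^{-r_0/20}\exp(C\log^5M)=O(1/M)$. ∎

## 3. Monogons and bigons: proof of Theorem 2

If $\varphi$ lists the sides around each polygon and $\alpha$ is the gluing, the vertices are the cycles of $\varphi\alpha$. The edge $\{x,\alpha x\}$ joins the cycles containing $x$ and $\alpha x$.

Call a component consisting only of bigons a *ring*. A gluing without rings is obtained in exactly one way by gluing the other polygons and then inserting the bigons one at a time. Each bigon is inserted along an existing edge, in one of two ways. So, for $B<n$,
$$\mathbb P(\text{no ring})=\prod_{j=n-B}^{n-1}\frac{2j}{2j+1}.\tag7$$
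This is at least $1-B/n$ when $B\le n/2$.

Given that there is no ring, the gluing of the other polygons is uniform. Each insertion doubles a uniform existing edge. This is Pólya's urn, so the $n-B$ bundle sizes form an independent uniform composition of $n$.

In the reduced gluing, two monogons are paired with probability at most $\binom L2/(n-1)\le L^2/n$. Exclude this event. The polygons of perimeter at least three have $M=2n-2B-L\ge n$ sides in total. The gluing induces on these sides a uniform involution $\alpha$ with $L\le\sqrt M$ fixed points, namely the sides glued to monogons.

Gluing a monogon to a side identifies the two ends of that side. So, with $\varphi$ restricted to these $M$ sides, the vertices are still the cycles of $\varphi\alpha$, and the fixed points of $\alpha$ become loops. The reduced graph is thus a function of $(\Pi(\varphi\alpha),\alpha)$.

After a uniform relabelling, $\varphi$ is uniform in its class and independent of $\alpha$. Proposition 5 replaces $\varphi\alpha$ by an independent uniform permutation of the same sign, at cost $n^{-1/2+o(1)}$. By (T3), the resulting graph with its bundles is $H(n,L,B)^\epsilon$. ∎

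Theorem 1(c) follows from Theorem 2 and (1).

## 4. The threshold: proof of Theorem 1(a) and (b)

Fix a good sequence and put
$$\ell=\log n,\qquad\theta=\frac B{n-B},\qquad\gamma=\frac{(1+\theta)L}{\sqrt n},\qquad\Psi(s)=2\Phi(s/2)-1.$$
Then $\theta,\gamma\to0$. Let $H_0=H(n,0,0)$ and $H_1=H(n,L,B)$. Passing to subsequences, we may assume that $s_n>0$ and $s_n\to s\in[0,\infty]$. By Theorem 2 and (1), part (a) reduces to
$$d(H_1^\epsilon,H_0^\epsilon)\to\Psi(s)\quad\text{for both parities }\epsilon.\tag8$$

Almost surely,
$$p_i=e^{-i+o(i)},\qquad\log(p_i/p_{i+1})\ge i^{-2}\ \text{ for all large }i.\tag9$$
To see this, write $p_i=\xi_i/\sum_j\xi_j$, where the $\xi_i$ are the ranked points of a Poisson process of intensity $e^{-x}dx/x$. The numbers $\Gamma_i=\int_{\xi_i}^\infty e^{-x}dx/x$ form a unit-rate Poisson process. Also $\Gamma_i=-\log\xi_i+O(1)$ and $\Gamma_{i+1}-\Gamma_i\le\log(p_i/p_{i+1})$. The law of large numbers and Borel–Cantelli give (9).

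We fix such a $p$. Error terms may depend on $p$. We integrate over $p$ only at the end of each bound, by bounded convergence.

### 4.1 Poissonisation

A *cell* is an unordered pair $c=\{i,j\}$, called diagonal if $i=j$. Put $w_c=2p_ip_j$ for $i\neq j$, $w_c=p_i^2$ for $i=j$, and $m_c=nw_c$. Let $X_c$ be the number of edges in $c$. For $a=0,1$, let $P_a$ be the law of $(X_c)$ in $H_a$, given $p$.

Let $\nu_{m,\theta}$ be the law of a sum of Poisson$(m/(1+\theta))$ many independent geometric variables on $\{1,2,\dots\}$ with mean $1+\theta$. Its generating function is
$$\exp\Big(\frac{m(z-1)}{1-\theta(z-1)}\Big).\tag{10}$$
It has mean $m$ and variance $m(1+2\theta)$. For $\theta\le1$, its $j$th cumulant is $O_j(m)$.

We define two product laws. Under $Q_0$, the count $X_c$ has law $\nu_{m_c,0}$. Under $Q_1$, it has law $\nu_{m_c,\theta}$ off the diagonal and $\nu_{m_c+\gamma\sqrt{m_c},\theta}$ on it. Equivalently, $Q_1$ uses Poisson$(n-B)$ ordinary bundles and Poisson$(L)$ planted bundles, with independent geometric sizes.

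**Lemma 8.**

(i) Let $\mathcal A_n$ be sets of cells such that each cell belongs to only finitely many of them. For $a=0,1$, the restrictions of $P_a$ and $Q_a$ to $\mathcal A_n$ are at distance $o(1)$.

(ii) $d(P_0,P_1)\le d(Q_0,Q_1)+o(1)$.

*Proof.* Fix a large $R$, and call the cells within $\{1,\dots,R\}$ the *core*. Let $\eta=1-(p_1+\dots+p_R)^2$. We first show that, for the restrictions outside the core,
$$d(P_a^{\rm out},Q_a^{\rm out})\le C\eta+o(1).\tag{11}$$
It suffices to treat $a=1$, since $a=0$ is the case $L=B=0$.

The numbers of ordinary and planted bundles outside the core are independent binomials with success probabilities at most $\eta$. By (T2) and $L=o(\sqrt n)$, they can be coupled with their Poisson counterparts at cost $2\eta+o(1)$. Given these numbers, the locations have the same law in both models. Whp there are at most $2\eta n$ such bundles.

By exchangeability, give these bundles the first parts of the composition. A uniform composition is a uniform set of $n-B-1$ cuts among $n-1$ positions. Since $B=o(n)$, the first $2\eta n$ parts are determined by the first $3\eta n$ positions. By (T2), the cut indicators at these positions are within $O(\eta)$ of independent Bernoulli$((n-B)/n)$ variables. The latter produce independent geometric parts of mean $1+\theta$. This proves (11), and (i) follows by letting $R\to\infty$.

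For (ii), let $\bar w$ be $w$ conditioned on the core. Let $\kappa$ be the Markov kernel that completes an outside array to $n$ edges by adding i.i.d. edges of law $\bar w$. Then $P_0=\kappa P_0^{\rm out}$.

Under $P_1$, condition on everything except the locations, within the core, of the ordinary core bundles of size one. Let $K$ be the number of these bundles; whp $K$ is of order $n$. The core array is $\mathrm{Mult}(K,\bar w)+Y$, where $Y$ is known and has total $|Y|\le2B+L=o(n)$.

We claim that $Y-|Y|\bar w=o_{\mathbb P}(\sqrt n)$. A bundle size exceeds $j$ with probability at most $(B/(n-1))^j$. So the ordinary bundles of size at least two contribute a centred vector of variance $O(B)$. The planted bundles contribute $O_{\mathbb P}(L)$. This proves the claim.

By the local limit theorem for multinomials in fixed dimension, the distance between $\mathrm{Mult}(K,\bar w)+Y$ and $\mathrm{Mult}(K+|Y|,\bar w)$ tends to zero in probability. Hence $d(P_1,\kappa P_1^{\rm out})\to0$. With (11), this gives $d(P_0,P_1)\le d(Q_0,Q_1)+2C\eta+o(1)$. Let $R\to\infty$. ∎

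Write $h(\nu,\nu')=\|\sqrt\nu-\sqrt{\nu'}\|_2$. Recall that $d\le h$ and that $h^2$ is subadditive over products.

**Lemma 9.** For all $m>0$ and $\theta,\gamma\ge0$,
$$h(\nu_{m,\theta},\nu_{m,0})\le\theta/\sqrt2,\qquad h(\nu_{m+\gamma\sqrt m,0},\nu_{m,0})\le\gamma/2.$$

*Proof.* By (10), $\partial_\theta\nu=m\,\partial_m^2\nu$. For fixed $\theta$, the variable $X\sim\nu_{m,\theta}$ is obtained from $K\sim\mathrm{Poisson}(\mu)$, with $\mu=m/(1+\theta)$, by a kernel that does not depend on $m$. Hence
$$\frac{\partial_\theta\nu}{\nu}(X)=\frac m{(1+\theta)^2}\,\mathbb E\Big[\frac{(K-\mu)^2-K}{\mu^2}\,\Big|\,X\Big].$$
Since $\mathbb E((K-\mu)^2-K)^2=2\mu^2$, Jensen's inequality bounds the second moment of this expression by $2$. Thus $\|\partial_\theta\sqrt\nu\|_2\le1/\sqrt2$, and integrating gives the first bound.

The second bound follows from $h^2(\nu_{m',0},\nu_{m,0})=2-2e^{-(\sqrt{m'}-\sqrt m)^2/2}$. ∎

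### 4.2 The test statistic

Fix $0<\delta<1/3$ and let
$$\mathcal C=\{\{i,j\}:\ i,j\ge\delta\ell,\ \ i+j\le(1-\delta)\ell\}.$$
By (9), $m_c\ge n^{\delta-o(1)}$ on $\mathcal C$. For $c\in\mathcal C$, define
$$(S_c,t_c)=\begin{cases}\Big(\dfrac{X_c-m_c}{\sqrt{m_c}},\ \gamma\Big)&\text{if $c$ is diagonal},\\[3mm]\Big(\dfrac{(X_c-m_c)^2-X_c}{\sqrt2\,m_c},\ \sqrt2\,\theta\Big)&\text{otherwise}.\end{cases}$$
Put $\tau^2=\sum t_c^2$ and $T=\tau^{-1}\sum t_cS_c$. The number $\tau$ does not depend on $p$.

The set $\mathcal C$ has asymptotically $(1-3\delta)\ell/2$ diagonal cells and $(1-3\delta)^2\ell^2/4$ other cells. So
$$(1-3\delta-o(1))\,s_n\le\tau\le(1+o(1))\,s_n,\qquad\max_c t_c/\tau\to0.\tag{12}$$

Under $Q_0$, the variable $S_c$ has mean $0$ and variance $1$. Under $Q_1$, it has mean exactly $t_c$. Under either law, the cumulant bounds show that each moment of $(X_c-m_c)/\sqrt{m_c}$ tends to the standard Gaussian moment, uniformly on $\mathcal C$. Thus $\operatorname{Var}S_c\to1$ and $\mathbb ES_c^4=O(1)$, uniformly. Lyapunov's theorem gives
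$$T\Rightarrow\mathcal N(0,1)\text{ under }Q_0,\qquad T-\tau\Rightarrow\mathcal N(0,1)\text{ under }Q_1.\tag{13}$$

### 4.3 Upper bound

Assume $s<\infty$, so that $\theta=O(1/\ell)$ and $\gamma^2=O(1/\ell)$. Define $Q'$ from $Q_1$ by using the $Q_0$ marginals outside $\mathcal C$, and $\nu_{m_c+\gamma\sqrt{m_c},0}$ on the diagonal cells of $\mathcal C$. We bound the cost of this change.

* By (9), the cells with $i+j>(1+\delta)\ell$ are all empty whp under both laws.
* The other cells outside $\mathcal C$ number $O(\delta\ell^2)$, and $O(\delta\ell)$ of them are diagonal. By Lemma 9, they contribute $O(\delta)$ to $h^2$.
* The diagonal cells of $\mathcal C$ contribute $O(\ell\theta^2)=o(1)$ to $h^2$.

So $d(Q_1,Q')\le O(\sqrt\delta)+o(1)$.

We now apply Le Cam's quadratic-mean argument, with all expectations under $Q_0$. For $c\in\mathcal C$, let $\rho_c$ be the density of the $c$-marginal of $Q'$, and let $W_c=\sqrt{\rho_c}-1$. Lemma 9 gives $\mathbb EW_c^2\le t_c^2/4$. Also
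$$t_c=\mathbb E[S_c\rho_c]=2\,\mathbb E[S_cW_c]+\mathbb E[S_cW_c^2].$$
We have $W_c^2\le1+\rho_c$, and $S_c$ has bounded fourth moment under $Q'$ as well. Hölder's inequality then gives
$$|\mathbb E[S_cW_c^2]|\le(\mathbb E[S_c^4W_c^2])^{1/4}(\mathbb EW_c^2)^{3/4}=O(t_c^{3/2}).$$
It follows that $\mathbb E(W_c-t_cS_c/2)^2=O(t_c^{5/2})$. These errors sum to $o(1)$.

Use independence, the identity $\mathbb EW_c=-\frac12\mathbb EW_c^2$, and $\sum t_c^4\,\mathbb ES_c^4\to0$. We obtain
$$\sum W_c=\frac{\tau T}2-\frac{\tau^2}8+o_{\mathbb P}(1),\qquad\sum W_c^2=\frac{\tau^2}4+o_{\mathbb P}(1),\qquad\max|W_c|=o_{\mathbb P}(1).$$
Therefore
$$\log\frac{dQ'}{dQ_0}=2\sum\log(1+W_c)=\tau T-\frac{\tau^2}2+o_{\mathbb P}(1).$$
By (13), $d(Q',Q_0)=\mathbb E(1-dQ'/dQ_0)_+=\Psi(\tau)+o(1)$.

Apply (12) and Lemma 8(ii), let $\delta\to0$, and integrate over $p$. This gives
$$\limsup d(H_1,H_0)\le\Psi(s),\tag{14}$$
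which also holds trivially when $s=\infty$.

### 4.4 Lower bound

We must recover $T$ from the unlabelled graph, and then handle the parity condition.

Under either $P_a$, the degree $d_i$ of vertex $i$ has mean $2np_i$ and variance $O(np_i)$. To see this, condition on the bundle sizes, whose squares have expected sum $O(n)$. Let $I=\lfloor(1-\delta)\ell\rfloor$. By Chebyshev's inequality, whp
$$\Big|\frac{d_i}{2np_i}-1\Big|\le\frac\ell{\sqrt{np_i}}\le n^{-\delta/2+o(1)}\quad\text{for all }i\le I.\tag{15}$$
With (9), this gives $d_1>\dots>d_I>0$.

Whp the vertices beyond $I$ have total degree at most $n^{3\delta/2}$, whereas $d_i\ge n^{2\delta-o(1)}$ for $i\le(1-2\delta)\ell$. So whp every vertex $i$ occurring in $\mathcal C$ is the unique vertex of $i$th largest degree.

Define a graph statistic $\widehat T$ by the formula for $T$, with two changes. Label the vertices by decreasing degree. Replace $m_c$ by $\widehat m_c=d_id_j/(2n)$, or by $d_i^2/(4n)$ on the diagonal. Set $\widehat T=0$ if the required labels are not well defined.

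By (15), whp for all $c=\{i,j\}\in\mathcal C$,
$$|\widehat m_c-m_c|/\sqrt{m_c}\le C\ell(\sqrt{p_i}+\sqrt{p_j})\le n^{-\delta/2+o(1)}.$$
By Chebyshev's inequality and Lemma 8(i), whp also $|X_c-m_c|\le\ell^2\sqrt{m_c}$ throughout $\mathcal C$. So each $S_c$ changes by at most $n^{-\delta/3}$. Since $\sum t_c/\tau=O(\ell)$, we get $\widehat T-T\to0$ in probability under both $P_a$.

Whp the number of vertices is $I$ plus the number of used vertices beyond $I$. The latter number depends only on cells with an index greater than $I$, and under $Q_a$ these cells are independent of $T$. Apply Lemma 8(i) to these cells together with $\mathcal C$. With (13), we get
$$P_1(\widehat T>\tau/2,\ \text{parity }\epsilon)=\Phi(\tau/2)\,P_1(\text{parity }\epsilon)+o(1),$$
$$P_0(\widehat T>\tau/2,\ \text{parity }\epsilon)=(1-\Phi(\tau/2))\,P_0(\text{parity }\epsilon)+o(1).$$
After integrating over $p$, both parity probabilities become $1/2$. Hence $d(H_1^\epsilon,H_0^\epsilon)\ge\Psi(\tau)-o(1)$. Letting $\delta\to0$ gives
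$$\liminf d(H_1^\epsilon,H_0^\epsilon)\ge\Psi(s)$$
for both parities.

The average of these two distances is $d(H_1,H_0)$. So (14) forces (8), which proves Theorem 1(a). ∎

### 4.5 Proof of Theorem 1(b)

By (a), it suffices to show that $d(G_{\mathcal P},\mathbb G_n^\epsilon)\to0$ forces the sequence to be good. If the distance tends to zero, then whp $G_{\mathcal P}$ is connected and has more than two vertices. In particular $B<n$ for large $n$, and whp there is no ring and no pair of monogons glued together.

By (7), the probability of no ring is at most $e^{-B/(2n)}$. The probability that no two monogons are paired is zero if $L>n$, and otherwise equals
$$\prod_{i=0}^{L-1}\Big(1-\frac{L-1-i}{2n-1-2i}\Big)\le e^{-L(L-1)/(4n)}.$$
So $B=o(n)$ and $L=o(\sqrt n)$. ∎

## 5. Consequences for all good sequences

**Proof of Theorem 3.** Put $n_0=n-B-L\sim n$. By (T3), a planted loop falls on a vertex unused by ordinary edges with probability $1/(2n_0+1)$. So $\operatorname{simp}H(n,L,B)$ is within $o(1)$ of $\operatorname{simp}H(n_0,0,0)$. Conditioning on parity at most doubles distances here. By Theorem 2 and (1), it remains to compare $\operatorname{simp}H(n_0,0,0)$ with $\operatorname{simp}H(n,0,0)$.

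Build the graphs $H(m,0,0)$ by adding edges one at a time, and let $V_m$ be the number of vertices. By exchangeability, the $m$th edge is the first in its cell with probability at most $\mathbb EV_m^2/m=O(\log^2m/m)$. So whp the simple graph is constant over $|m-n|\le n^{2/3}$, and likewise around $n_0$.

We may therefore use Poisson$(t^2)$ and Poisson$(t_0^2)$ edges, where $t=\sqrt n$ and $t_0=\sqrt{n_0}$. In the first model, give vertex $i$ the weight $x_i=tp_i$. The cell counts are then independent Poisson variables with means $2x_ix_j$, or $x_i^2$ on the diagonal.

By stick-breaking, these weights are distributed, up to order, as
$$(t-Y,\ Yp'_1,\ Yp'_2,\dots),$$
where $Y$ is uniform on $[0,t]$ and $p'\sim\mathrm{PD}(1)$ is independent of $Y$. Couple the two models so that they have the same $(Y,p')$ with probability $t_0/t\to1$. On this event, only the first weights $a=t-Y$ and $a_0=t_0-Y$ differ. In probability, $a_0\to\infty$ and $a/a_0\to1$.

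Couple the cell counts monotonically. The first vertex is present in both graphs whp. The points of $p'$ have intensity $dx/x$ on $(0,1)$. So, given $Y$, the expected number of vertices adjacent to the first vertex in only one of the graphs is at most
$$\int_0^\infty(e^{-2a_0x}-e^{-2ax})\frac{dx}x=\log\frac a{a_0}.$$
This tends to zero in probability, so the two simple graphs agree whp. ∎

**Proof of Corollary 4.** By §3, we may build the graph from three independent objects: a uniform $\sigma\in S_M$ conditioned on its sign, the involution $\alpha$, and the bundle sizes.

Before conditioning, Feller's representation (see [8]) gives the cycle lengths of $\sigma$ as the spacings between ones in $\zeta_1\zeta_2\cdots\zeta_M1$. Here the $\zeta_j$ are independent Bernoulli$(1/j)$ variables. Up to errors that vanish in probability:

* the number of fixed points depends only on the $\zeta_j$ with $j\le\log\log M$;
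* the normalised number of cycles depends only on those with $\log M<j\le M/\log M$;
* the ranked cycle lengths divided by $M$ depend only on those with $j>M/\log M$.

Their classical limits $N$, $Z$ and $p$ are therefore independent. The sum of the remaining $\zeta_j$ has asymptotically uniform parity, because $\prod_{\log\log M<j\le\log M}(1-2/j)\to0$. So conditioning on the sign does not change the joint limit.

Whp no fixed point of $\sigma$ is fixed by $\alpha$ or lies on a bundle of size greater than one. In that case the leaves are exactly the fixed points of $\sigma$.

Let the cycle lengths be $x_iM$. Chebyshev's inequality for the uniform matching gives $n\sum_ix_i^2+o_{\mathbb P}(n)$ loops in total, and $nx_i^2+o_{\mathbb P}(n)$ loops at any given vertex $i$. Planted loops and bundles affect only $o(n)$ edges. Finally, the root vertex is chosen with probability proportional to its degree, and its number of incident edges is its degree minus its number of loops. This gives the last three coordinates. ∎

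## References

1. A. D. Barbour, P. Hall, *On the rate of Poisson convergence*, Math. Proc. Cambridge Philos. Soc. 95 (1984), 473–480.
2. O. Bodini, J. Courtiel, S. Dovgal, H.-K. Hwang, *Asymptotic distribution of parameters in random maps*, arXiv:1802.07112.
3. T. Budzinski, N. Curien, B. Petri, *Universality for random surfaces in unconstrained genus*, Electron. J. Combin. 26(4) (2019), P4.2; arXiv:1902.01308.
4. S. Chmutov, B. Pittel, *On a surface formed by randomly gluing together polygonal discs*, Adv. Appl. Math. 73 (2016), 23–42; arXiv:1503.01816.
5. P. Diaconis, D. Freedman, *Finite exchangeable sequences*, Ann. Probab. 8 (1980), 745–764.
6. A. Gamburd, *Poisson–Dirichlet distribution for random Belyi surfaces*, Ann. Probab. 34 (2006), 1827–1848.
7. M. Larsen, A. Shalev, *Characters of symmetric groups: sharp bounds and applications*, Invent. Math. 174 (2008), 645–687.
8. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
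9. L. Teyssier, P. Thévenin, *Characters of symmetric groups: sharp bounds on virtual degrees and the Witten zeta function*, arXiv:2411.04347.
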